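\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\def\C{{\mathbf C}}
\def\A{{\mathbf A}}
\def\D{{\mathcal D}}
\def\OO{{\mathcal O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\Std}{\mathrm{Std}}

\begin{document}

\title{An elementary evaluation of the Pollack-Shah integrals on $\GL_4$ and $\GU(2,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pollack and Shah showed that the integral of a generic cusp form against two degenerate Eisenstein series represents a product of three $L$-functions on $\PGL_4$, and of two on $\PGU(2,2)$. We give a simpler proof of both theorems. The Casselman-Shalika formula writes the unramified integral as the Weyl symmetrization of a product of geometric series, and a one-line exchange rule turns this product into the desired $L$-factor, one term at a time. No tensor product or symmetric power is decomposed. The same argument handles the inert places, which were previously reduced to a theorem of Bump, Friedberg, and Ginzburg.
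\end{abstract}

\maketitle

\section{Introduction}

A Rankin-Selberg integral in several complex variables can represent several $L$-functions at once. When it unfolds to the Whittaker model, the Casselman-Shalika formula converts its unramified factors into series of characters of the dual group. The customary next step is to expand the product of $L$-factors in characters too, by decomposing symmetric powers and their tensor products, and to compare coefficients.

Early multivariate integrals are due to Bump and Friedberg \cite{bf} and to Bump, Friedberg, and Ginzburg \cite{bfg}. Pollack and Shah \cite{ps} found analogues on $\GL_4$ and $\GU(2,2)$ of the $\GSp_4$ integral of \cite{bfg}. At split places their proof uses the character expansions of two symmetric algebras, the Littlewood-Richardson rule, and a reindexing of a sixfold sum. At inert places it transfers the problem to $\GSp_4$ and quotes the answer from \cite[Theorem 1.2]{bfg}.

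Two recent papers treat general linear groups of higher rank. Loh \cite{loh} uses an identity of Cauchy-Littlewood type to evaluate an integral on $\GL_{2r}$, which for $r=2$ is that of \cite{ps} up to a functional equation of one Eisenstein series. Ma \cite{ma} treats $\GL_{2m+1}$ with Littlewood's identity and two applications of Pieri's rule.

We prove both theorems of \cite{ps} without any of these rules and identities. We keep the Casselman-Shalika formula as a sum over the Weyl group and sum over the torus first, which leaves the symmetrization of a product of geometric series. Now consider the identity
\begin{equation}\label{eqn:key}
\frac{1}{(1-a)(1-b)}\left(\frac{1}{1-a'}-\frac{1}{1-a'b}\right)=\frac{a'}{(1-a)(1-a')(1-a'b)}.
\end{equation}
For suitable $a,a',b$, a simple reflection shows that the symmetrization kills the right side, so the factor $1-a'b$ may be exchanged for $1-a'$. Repeating this makes the product symmetric, and it is then the product of the $L$-factors.

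The method of applying one reflection at a time to a product of geometric series is not ours. The symmetrization is Demazure's operator \cite{dem} for the longest Weyl element, and Fu and Lascoux \cite[Section 5]{fl} prove Cauchy-type identities in this way. Our exchange rule is a rearrangement of rank-one formulas that they list. Our contribution is to see that it evaluates the integrals of \cite{ps} completely, at split and inert places alike. The unfolding and the reduction to rank-one integrals follow the plan of \cite{ps}, and we prove them in full. Apart from basic facts on cusp forms, Eisenstein series and Satake parameters, we use only the existence and uniqueness of Whittaker models \cite{sh} and the Casselman-Shalika formula \cite{cs}.

We now state the two theorems; the definitions are in Sections \ref{sec:3var} and \ref{sec:2var}. Let $F$ be a number field with adeles $\A$, and let $Z_G$ denote the center of a group $G$. The cusp form $\phi\in\pi$ and the sections defining the Eisenstein series are factorizable. As in \cite{ps}, the symbol $=_S$ means that the integral is an Euler product whose factors outside a finite set of places $S$ are those of the right side.

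\begin{theorem}[Pollack-Shah]\label{thm:gl4}
Let $G=\GL_4$, and let $\pi$ be a cuspidal automorphic representation of $G(\A)$ on which $Z_G(\A)$ acts trivially. Then
\begin{align*}
&\int_{G(F)Z_G(\A)\backslash G(\A)}\phi(g)E_P(g,w)E_Q(g,s_1,s_2)\,dg\\
&\qquad=_S\frac{L(\pi,\Std,2w+s_1-s_2-\frac12)L(\pi,\wedge^2,2s_1+2s_2-1)L(\pi,\wedge^3,2w-s_1+s_2-\frac12)}{\zeta_F(4w)\zeta_F(4s_1)\zeta_F(4s_2)\zeta_F(4w-1)\zeta_F(4s_1+4s_2-2)}.
\end{align*}
\end{theorem}

For the unitary group, let $E/F$ be any quadratic extension, with quadratic character $\epsilon_{E/F}$.

\begin{theorem}[Pollack-Shah]\label{thm:gu}
Let $G=\GU(2,2)$, and let $\pi$ be a generic cuspidal automorphic representation of $G(\A)$ on which $Z_G(\A)$ acts trivially. Then
\[
\int_{G(F)Z_G(\A)\backslash G(\A)}\phi(g)E_P(g,w)E_Q(g,s)\,dg=_S\frac{L(\pi,\Std,2w-\frac12)L(\pi,\wedge^2,3s-1)}{L(\epsilon_{E/F},4w-1)\zeta_F(4w)\zeta_E(3s)\zeta_F(6s-2)}.
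\]
\end{theorem}

\section{The three-variable integral for $\GL_4$}\label{sec:3var}

Let $G=\GL_4$ act on the right on row vectors, with standard basis $e_1,\dots,e_4$. Let $B=TU$ be the upper triangular Borel subgroup and $K$ the standard maximal compact subgroup. Write $P$, $P_{3,1}$, $P_{1,3}$ for the stabilizers of $\langle e_3,e_4\rangle$, $\langle e_4\rangle$, $\langle e_2,e_3,e_4\rangle$, and put $Q=P_{3,1}\cap P_{1,3}$. On $\diag(t_1,t_2,t_3,t_4)$ the modulus characters are
\[
\delta_P=\left|\frac{t_1t_2}{t_3t_4}\right|^2,\qquad \delta_{P_{3,1}}=\left|\frac{t_1t_2t_3}{t_4^3}\right|,\qquad \delta_{P_{1,3}}=\left|\frac{t_1^3}{t_2t_3t_4}\right|,\qquad \delta_Q=\left|\frac{t_1}{t_4}\right|^3.
\]
Fix factorizable standard sections $f_P\in\Ind_{P(\A)}^{G(\A)}\delta_P^w$ and $f_Q\in\Ind_{Q(\A)}^{G(\A)}\delta_{P_{3,1}}^{s_1}\delta_{P_{1,3}}^{s_2}$, the induction being unnormalized. Summing their translates over $P(F)\backslash G(F)$ and $Q(F)\backslash G(F)$ gives $E_P$ and $E_Q$. Let $I$ be the integral in Theorem \ref{thm:gl4}, and put
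\[
z_1=2w+s_1-s_2-\tfrac12,\qquad z_2=2s_1+2s_2-1,\qquad z_3=2w-s_1+s_2-\tfrac12 .
\]
Since $\phi$ decays rapidly, $I$ is meromorphic in $(w,s_1,s_2)$. We work in the nonempty open region where $w,s_1,s_2$ and the $z_i$ all have large real part.

\subsection{Global construction}
Let $R^0$ be the group of $u\in U$ with $u_{12}=u_{23}=u_{34}=0$, and put
\[
\gamma_P=\begin{pmatrix}1&&&\\&&1&\\&-1&&\\&&&1\end{pmatrix},\qquad
\gamma_Q=\begin{pmatrix}&1&&\\1&&&\\&&&1\\&&1&\end{pmatrix},\qquad
f(g)=f_P(\gamma_Pg)f_Q(\gamma_Qg).
\]
A point of $P(F)\backslash G(F)\times Q(F)\backslash G(F)$ is a triple of subspaces $V_1,V_2,V_3$ with $\dim V_i=i$ and $V_1\subset V_3$. Call it \emph{general} if $V_1\not\subset V_2$ and $V_2\not\subset V_3$.

\begin{lemma}\label{lem:orbits}
The general triples form a single $G(F)$-orbit. It contains the point $(\gamma_P,\gamma_Q)$, whose stabilizer is $TR^0$. The stabilizer of any other triple has a normal subgroup $N$ that is the unipotent radical of a proper parabolic subgroup of $G$.
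\end{lemma}

\begin{proof}
Given a general triple, choose a basis with $e_4'\in V_2\cap V_3$, $e_3'\in V_1$, $e_2'\in V_2\setminus V_3$ and $e_1'\in V_3\setminus\langle e_3',e_4'\rangle$. Moving it to the standard basis, we get
\[
V_1=\langle e_3\rangle,\qquad V_2=\langle e_2,e_4\rangle,\qquad V_3=\langle e_1,e_3,e_4\rangle .
\]
This is the point $(\gamma_P,\gamma_Q)$. A matrix preserves these three spaces exactly when its off-diagonal entries vanish outside the positions $(1,3),(1,4),(2,4)$.

If $V_1\subset V_2$, let $N$ be the unipotent radical of the stabilizer of $V_1$; it preserves every subspace containing $V_1$. If $V_2\subset V_3$, let $N$ be that of the stabilizer of $V_3$; it preserves every subspace of $V_3$.
\end{proof}

Fix a nondegenerate character $\chi$ of $U(F)\backslash U(\A)$, and let $W(g)=\int_{U(F)\backslash U(\A)}\chi^{-1}(u)\phi(ug)\,du$. Adelic quotients of unipotent groups are given volume $1$.

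\begin{proposition}\label{prop:unfold}
We have the absolutely convergent expression
\begin{equation}\label{eqn:unfolded}
I=\int_{R^0(\A)Z_G(\A)\backslash G(\A)}W(g)f(g)\,dg .
\end{equation}
\end{proposition}

\begin{proof}
Write $E_PE_Q$ as a sum over triples and unfold each orbit. The inducing characters are trivial on unipotent elements. So an orbit that is not general has the inner integral $\int_{N(F)\backslash N(\A)}\phi(ng)\,dn=0$, and the general orbit gives
\[
I=\int_{T(F)R^0(\A)Z_G(\A)\backslash G(\A)}\phi_0(g)f(g)\,dg,\qquad \phi_0(g)=\int_{R^0(F)\backslash R^0(\A)}\phi(rg)\,dr .
\]
Expand $\phi_0$ in a Fourier series along the abelian group $R^0\backslash U$. A degenerate character is trivial on the unipotent radical of a maximal parabolic, so its coefficient vanishes. The group $Z_G\backslash T$ is parametrized by
\[
t=t(a_1,a_2,a_3)=\diag(a_1a_2,a_2,1,a_3^{-1}),
\]
and conjugation by $t$ multiplies $u_{i,i+1}$ by $a_i$. Hence $Z_G(F)\backslash T(F)$ permutes the nondegenerate characters simply transitively, and $\phi_0(g)=\sum_{t\in Z_G(F)\backslash T(F)}W(tg)$. This gives (\ref{eqn:unfolded}), once its right side is known to converge absolutely.

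In the coordinates $g=tuk$ the measure is $\delta_B^{-1}(t)|a_1a_2a_3|\,dt\,du\,dk$, and
\[
\delta_B(t)=|a_1^3a_2^4a_3^3|,\qquad f(tg)=|a_1a_3|^{2w}\,|a_1a_2^2/a_3|^{s_1}\,|a_2^2a_3/a_1|^{s_2}f(g).
\]
The right side of (\ref{eqn:unfolded}) is therefore
\begin{equation}\label{eqn:iwasawa}
\int_K\int_{Z_G\backslash T}\delta_B^{-1/2}(t)W(tk)\,|a_1|^{z_1}|a_2|^{z_2}|a_3|^{z_3}\int_{R^0\backslash U}\chi(tut^{-1})f(uk)\,du\,dt\,dk .
\end{equation}
Bounding the sections by spherical ones, we dominate the $u$-integral by a product of three convergent $\GL_2$ intertwining integrals (compare (\ref{eqn:fu}) below). For the $t$-integral we use $W(tuk)=\chi(tut^{-1})W(tk)$. As $\phi$ is smooth, this confines the finite part of $(a_1,a_2,a_3)$ to a compact set of finite adeles on the support of $W(tk)$. As each derivative of $\phi$ is bounded, differentiating in $u$ shows that $W(tk)$ times any polynomial in the archimedean part is bounded. Both statements are uniform in $k$, so the $t$-integral is dominated by a product of three convergent Tate integrals.
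\end{proof}

By uniqueness of Whittaker models \cite{sh}, $W=\prod_vW_v$. Hence $I=\prod_vI_v$, where $I_v$ is the integral (\ref{eqn:iwasawa}) taken over $F_v$.

\subsection{Unramified computation}\label{sec:unram}
Call a finite place $v$ \emph{unramified} if $W_v$, $f_{P,v}$, $f_{Q,v}$ are spherical with value $1$ at the identity, $\chi_v$ has conductor the ring of integers on each simple root group, and the integral points of all the groups have volume $1$. Almost all places are unramified, so the next result completes the proof of Theorem \ref{thm:gl4}. We drop $v$ from most of the notation. Let $\OO$ be the ring of integers of $F$, $p$ a uniformizer, $q=|p|^{-1}$, and $\zeta(z)=(1-q^{-z})^{-1}$.

\begin{theorem}\label{thm:split}
At an unramified place,
\[
I_v=\frac{L(\pi_v,\Std,z_1)L(\pi_v,\wedge^2,z_2)L(\pi_v,\wedge^3,z_3)}{\zeta(4w)\zeta(4s_1)\zeta(4s_2)\zeta(4w-1)\zeta(4s_1+4s_2-2)}.
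\]
\end{theorem}

We first recall the Casselman-Shalika formula, in a form that also applies to $\GU(2,2)$. Let $\pi_v$ be the spherical subquotient of $\Ind_B^G(\delta_B^{1/2}\xi)$, where $\xi$ is an unramified character of $Z_G\backslash T$. As $\xi$ varies, each $t\in T$ defines a monomial $\hat t\colon\xi\mapsto\xi(t)$. The Weyl group $\Omega$ of $G$ over $F$ acts on the field $\mathcal K$ of rational functions of $\xi$. For each positive root, the element $\diag(p,p^{-1})$ of the corresponding $\SL_2$ gives a monomial $\alpha$, which we call a positive coroot. Put
\[
\Delta=\prod_{\alpha>0}(1-\alpha^{-1}),\qquad \D h=\sum_{\sigma\in\Omega}\sigma(h/\Delta).
\]
Then $\D\hat t$ is a Laurent polynomial, and \cite[Theorem 5.4]{cs} says that for $t=t(a_1,a_2,a_3)$,
\begin{equation}\label{eqn:cs}
\delta_B^{-1/2}(t)W(t)=\begin{cases}(\D\hat t\,)(\xi)&\text{if all the $a_i$ are integral,}\\0&\text{otherwise.}\end{cases}
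\end{equation}
In particular $\D1=1$. Note also that $\Omega$-invariant factors may be moved outside $\D$.

We let $\Omega$ and $\D$ act coefficientwise on $\mathcal K[[X,Y,Z]]$. For elements $c_i$ without constant term, write
\[
[c_1,\dots,c_k]=\frac{1}{(1-c_1)\cdots(1-c_k)}.
\]

\begin{proof}[Proof of Theorem \ref{thm:split}]
With $\|\cdot\|$ the maximum norm, the spherical sections are
\begin{equation}\label{eqn:sections}
\begin{aligned}
f_P(g)&=|\det g|^{2w}\,\|e_3g\wedge e_4g\|^{-4w},\\
f_Q(g)&=|\det g|^{s_1+3s_2}\,\|e_4g\|^{-4s_1}\,\|e_2g\wedge e_3g\wedge e_4g\|^{-4s_2}.
\end{aligned}
\end{equation}
Thus for $u\in U$,
\begin{equation}\label{eqn:fu}
f(u)=\|(1,u_{12})\|^{-4s_2}\,\|(1,u_{23})\|^{-4w}\,\|(1,u_{34})\|^{-4s_1}.
\end{equation}
Since $\zeta(z)\|(1,r)\|^{-z}=\sum_{j\ge0}q^{-jz}\mathbf 1_{p^{-j}\OO}(r)$, for $k\geq0$ and a character $\psi$ of conductor $\OO$ we have
\begin{equation}\label{eqn:rankone}
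\zeta(z)\int_F\psi(p^kr)\|(1,r)\|^{-z}\,dr=\sum_{j=0}^kq^{j(1-z)},\qquad\text{and}\qquad\sum_{k\ge0}a^k\sum_{j=0}^kq^{j(1-z)}=[a,\,q^{1-z}a].
\end{equation}

Let $\diag(x_1,x_2,x_3,x_4)\in\SL_4(\C)$ be the Satake parameter of $\xi$. Then $\Omega=S_4$ permutes the $x_i$, the simple coroots are the $x_i/x_{i+1}$, and $t(p^\ell,p^m,p^n)$ has monomial $x_1^\ell(x_1x_2)^mx_4^{-n}$. Put $(X,Y,Z)=(q^{-z_1},q^{-z_2},q^{-z_3})$, so that
\[
q^{1-4s_2}X=YZ,\qquad q^{1-4w}Y=XYZ,\qquad q^{1-4s_1}Z=XY.
\]
Insert (\ref{eqn:cs}) and (\ref{eqn:fu}) into (\ref{eqn:iwasawa}), and sum over $\ell,m,n\ge0$ inside $\D$. Three applications of (\ref{eqn:rankone}) give
\[
\zeta(4s_2)\zeta(4w)\zeta(4s_1)\,I_v=\D[Xx_1,\;YZx_1,\;Yx_1x_2,\;XYZx_1x_2,\;Z/x_4,\;XY/x_4].
\]
The right side is a power series in $X,Y,Z$ whose coefficients are Laurent polynomials. It may thus be evaluated at every $\xi$, and it converges for small $X,Y,Z$. Multiply by $\zeta(4w-1)\zeta(4s_1+4s_2-2)=[XZ,Y^2]$. By Lemma \ref{lem:split} below, the result is the product of the three $L$-factors.
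\end{proof}

The next lemma is the exchange rule, valid for both groups.

\begin{lemma}\label{lem:exchange}
Let $\sigma\in\Omega$ be a simple reflection, with coroot $\alpha$.
\begin{enumerate}
\item[(i)] If $\sigma h=\alpha h$, then $\D h=0$.
\item[(ii)] Suppose that $a'=\sigma a$ equals $a/\alpha$, and that $\sigma$ fixes $a'b$ and $h$. Then
\[
\D\bigl(h\,[a,b,a'b]\bigr)=\D\bigl(h\,[a,b,a']\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The reflection $\sigma$ inverts $\alpha$ and permutes the other positive coroots, so $\sigma\Delta=-\alpha\Delta$. In (i), therefore, $\sigma$ changes the sign of $h/\Delta$, and the terms of $\D h$ cancel in pairs. In (ii), the two arguments of $\D$ differ by $a'\cdot h\,[a,a',a'b]$, by (\ref{eqn:key}). The second factor is fixed by $\sigma$ and $\sigma a'=\alpha a'$, so (i) applies.
\end{proof}

Thus (ii) replaces the entry $a'b$ by $a'$. When $b=0$, it simply adds the entry $a'$.

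\begin{lemma}\label{lem:split}
Put $X_i=Xx_i$, $Y_{ij}=Yx_ix_j$ and $Z_i=Z/x_i$, where $x_1x_2x_3x_4=1$. Then
\[
\D[Xx_1,\;YZx_1,\;Yx_1x_2,\;XYZx_1x_2,\;Z/x_4,\;XY/x_4,\;XZ,\;Y^2]=\prod_i[X_i]\prod_{i<j}[Y_{ij}]\prod_i[Z_i].
\]
\end{lemma}

\begin{proof}
The entries $X_1,Y_{12},Z_4$ on the left also occur on the right. With $c=YZx_1$, the other five are
\[
XYZx_1x_2=X_2c,\qquad XY/x_4=X_3Y_{12},\qquad XZ=X_4Z_4,\qquad c=Z_2Y_{12},\qquad Y^2=Y_{14}Y_{23}.
\]
Apply Lemma \ref{lem:exchange}(ii) once for each row of the table below. The last column lists all the entries not involved in the exchange, and $\sigma$ visibly permutes them. Between the blocks we move a completed symmetric factor outside $\D$: first $\prod_i[X_i]$, then $\prod_i[Z_i]$.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|ccc|l}
\sigma&a&a'&b&h\\ \hline
(12)&X_1&X_2&c&{[XY/x_4,\,XZ,\,Z_4,\,Y_{12},\,Y^2]}\\
(23)&X_2&X_3&Y_{12}&{[X_1,\,XZ,\,Z_4,\,c,\,Y^2]}\\
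(34)&X_3&X_4&Z_4&{[X_1,\,X_2,\,c,\,Y_{12},\,Y^2]}\\ \hline
(34)&Z_4&Z_3&0&{[c,\,Y_{12},\,Y^2]}\\
(23)&Z_3&Z_2&Y_{12}&{[Z_4,\,Y^2]}\\
(12)&Z_2&Z_1&0&{[Z_4,\,Z_3,\,Y_{12},\,Y^2]}\\ \hline
(23)&Y_{12}&Y_{13}&0&{[Y^2]}\\
(12)&Y_{13}&Y_{23}&0&{[Y_{12},\,Y^2]}\\
(34)&Y_{13}&Y_{14}&Y_{23}&{[Y_{12}]}\\
(34)&Y_{23}&Y_{24}&0&{[Y_{12},\,Y_{13},\,Y_{14}]}\\
(23)&Y_{24}&Y_{34}&0&{[Y_{12},\,Y_{13},\,Y_{14},\,Y_{23}]}
\end{array}
\]
What remains inside $\D$ is the symmetric product $\prod_{i<j}[Y_{ij}]$, and $\D1=1$.
\end{proof}

\section{The two-variable integral for $\GU(2,2)$}\label{sec:2var}

\subsection{Notation}
Give $E^4$ the skew-Hermitian form, linear in the first variable, with $(e_1,e_4)=(e_2,e_3)=1$ and $(e_i,e_j)=0$ for $i+j\ne5$. Let $G=\GU(2,2)$ be its similitude group over $F$. We now write $B,T,U,R^0,P,Q$ for the intersections with $G$ of the corresponding subgroups of $\mathrm{Res}_{E/F}\GL_4$. Then $P$ and $Q$ are the Siegel and Klingen parabolics, and $\gamma_P,\gamma_Q\in G(F)$. The coordinates of Section \ref{sec:3var} on $Z_G\backslash T$ and $R^0\backslash U$ range over
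\[
a_1\in E^\times,\quad a_2\in F^\times,\quad a_3=\bar a_1;\qquad\qquad u_{12}\in E,\quad u_{23}\in F,\quad u_{34}=-\bar u_{12}.
\]

Form $E_P(g,w)$ and $E_Q(g,s)$ from factorizable standard sections $f_P\in\Ind_{P(\A)}^{G(\A)}\delta_P^w$ and $f_Q\in\Ind_{Q(\A)}^{G(\A)}\delta_Q^s$. On ideles and at nonsplit places, extend the absolute value from $F$ to $E$ by $|a|=|a\bar a|^{1/2}$. Modulus characters can be computed after extending scalars to $E$, so they are given by the same formulas as before. Since $\delta_Q=(\delta_{P_{3,1}}\delta_{P_{1,3}})^{3/4}$, the inducing characters are those of Section \ref{sec:3var} with
\begin{equation}\label{eqn:special}
s_1=s_2=3s/4,\qquad\text{so that}\qquad z_1=z_3=2w-\tfrac12,\quad z_2=3s-1.
\end{equation}

\subsection{The dual group and its $L$-factors}
The $L$-group of $\PGU(2,2)$ is $\SL_4(\C)\rtimes\Gal(E/F)$. The nontrivial element $\theta$ of the Galois group acts by the pinned outer automorphism, which sends $\diag(x_1,x_2,x_3,x_4)$ to $\diag(x_4,x_3,x_2,x_1)^{-1}$. We use the same representations as \cite{ps}. The representation $\Std$ is induced from the standard representation of $\SL_4(\C)$, whose basis we call $v_1,\dots,v_4$. The representation $\wedge^2$ extends the exterior square, with $\theta$ interchanging $v_1\wedge v_4$ and $v_2\wedge v_3$ and fixing the other four $v_i\wedge v_j$.

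At a split place these give the $L$-factors of $\Std\oplus\wedge^3$ and $\wedge^2$ on $\PGL_4$. At an inert place where $\pi_v$ is unramified, let $\xi$ be as in Section \ref{sec:unram}, and put
\[
y_1=\xi(\diag(p,p,1,1)),\qquad y_2=\xi(\diag(p,1,p,1)).
\]

\begin{proposition}\label{prop:L}
At such an inert place, with $X=q^{-z_1}$ and $Y=q^{-z_2}$,
\[
L(\pi_v,\Std,z_1)=[X^2y_1^{\pm1}y_2^{\pm1}],\qquad L(\pi_v,\wedge^2,z_2)=[Yy_1^{\pm1},\,Yy_2^{\pm1},\,Y^2],
\]
where each choice of signs contributes one entry.
\end{proposition}

\begin{proof}
The Satake parameter is $x\theta$, where $x=\diag(x_i)\in\SL_4(\C)$ satisfies $\xi(\diag(p^{k_i}))=\prod x_i^{k_i}$ whenever $k_1+k_4=k_2+k_3$ (see \cite[\S\S6--7]{borel}). Thus $y_1=x_1x_2$ and $y_2=x_1x_3$. Since $\Std$ is induced, $\det(1-X\,\Std(x\theta))$ is the determinant of $1-X^2(x\theta)^2$ on $\C^4$. The matrix $(x\theta)^2=\diag(x_1/x_4,x_2/x_3,x_3/x_2,x_4/x_1)$ has entries $y_1^{\pm1}y_2^{\pm1}$, which gives the first formula. On $\wedge^2$, the four basis vectors fixed by $\theta$ have eigenvalues $y_1^{\pm1},y_2^{\pm1}$. On the other two, $x\theta$ acts by an antidiagonal matrix with entries $x_1x_4$ and $x_2x_3$, which contributes $[Y^2]$.
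\end{proof}

\subsection{The global integral}
Let $I$ be the integral in Theorem \ref{thm:gu}, and define $f$ and $W$ as before.

\begin{proposition}
For $w$ and $s$ of large real part, $I$ is given by (\ref{eqn:unfolded}) and (\ref{eqn:iwasawa}). Hence $I=\prod_vI_v$.
\end{proposition}

\begin{proof}
The triples now consist of an isotropic line $V_1$, an isotropic plane $V_2$, and $V_3=V_1^\perp$. If a triple is not general, then $V_1\subset V_2$ and its stabilizer is a Borel subgroup. If it is general, choose $e_3'\in V_1$ and $e_2'\in V_2$ with $(e_2',e_3')=1$. The orthogonal complement of these two vectors is a nondegenerate plane containing the isotropic line $V_2\cap V_3$. It therefore has a basis of isotropic vectors $e_1',e_4'$ with $e_4'\in V_2\cap V_3$ and $(e_1',e_4')=1$. The map $e_i'\mapsto e_i$ lies in $G(F)$, so Lemma \ref{lem:orbits} holds for $G$.

The group $Z_G(F)\backslash T(F)=E^\times\times F^\times$ again permutes the nondegenerate characters simply transitively. The proof of Proposition \ref{prop:unfold} now applies, with the first and third coordinates merged into one coordinate over $E$.
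\end{proof}

\subsection{Unramified computation}
We add to the definition of an unramified place the condition that it be unramified in $E$. Theorem \ref{thm:gu} is then reduced to the following statement.

\begin{theorem}
At an unramified place,
\[
I_v=\frac{L(\pi_v,\Std,2w-\frac12)L(\pi_v,\wedge^2,3s-1)}{L(\epsilon_{E/F,v},4w-1)\zeta_{F_v}(4w)\zeta_{E_v}(3s)\zeta_{F_v}(6s-2)}.
\]
\end{theorem}

\begin{proof}
If $v$ splits, projection to one factor of $E_v=F_v\times F_v$ identifies $Z_G\backslash G$ with $\PGL_4$, and identifies the subgroups and sections with those of Section \ref{sec:3var}. The claim is then Theorem \ref{thm:split} at the point (\ref{eqn:special}).

Let $v$ be inert. The group $\Omega$ is generated by the simple reflections $\tau$ and $\iota$ represented by $\gamma_P$ and $\gamma_Q$. Their coroots are the monomials of $\diag(1,p,p^{-1},1)$ and $\diag(p,p^{-1},p,p^{-1})$. Explicitly,
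\[
\tau\colon(y_1,y_2)\mapsto(y_2,y_1),\quad\alpha=y_1/y_2;\qquad\qquad\iota\colon(y_1,y_2)\mapsto(y_1,1/y_2),\quad\alpha=y_2^2 .
\]
The $t$-integral in (\ref{eqn:iwasawa}) is a sum over $t=t(p^\ell,p^m,p^\ell)$ with $\ell,m\geq0$. This element has monomial $(y_1y_2)^\ell y_1^m$ and is weighted by $X^{2\ell}Y^m$. The spherical sections are still given by (\ref{eqn:sections}), so
\[
f(u)=\|(1,u_{12})\|_E^{-3s}\,\|(1,u_{23})\|^{-4w},
\]
where $\|\cdot\|_E=\|\cdot\|^2$ is normalized for $E_v$. Apply (\ref{eqn:rankone}) over $E_v$ with $z=3s$ and $q^2$ in place of $q$, and over $F_v$ with $z=4w$. Since $q^{2(1-3s)}=Y^2$ and $q^{1-4w}=X^2$, we get
\[
\zeta_{E_v}(3s)\zeta_{F_v}(4w)\,I_v=\D[X^2y_1y_2,\;X^2Y^2y_1y_2,\;Yy_1,\;X^2Yy_1].
\]
Multiply by $L(\epsilon_{E/F,v},4w-1)\zeta_{F_v}(6s-2)=[-X^2,Y^2]$. By Lemma \ref{lem:inert} below and Proposition \ref{prop:L}, the result is the product of the two $L$-factors.
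\end{proof}

The last lemma is the identity that \cite{ps} takes from \cite[Theorem 1.2]{bfg}.

\begin{lemma}\label{lem:inert}
We have
\[
\D[X^2y_1y_2,\;X^2Y^2y_1y_2,\;Yy_1,\;X^2Yy_1,\;-X^2]=[Yy_1^{\pm1},\,Yy_2^{\pm1}]\,[X^2y_1^{\pm1}y_2^{\pm1}].
\]
\end{lemma}

\begin{proof}
Put $c=X^2y_1y_2$, and apply Lemma \ref{lem:exchange}(ii) three times:
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|ccc|l}
\sigma&a&a'&b&h\\ \hline
\tau&Yy_1&Yy_2&X^2Yy_1&{[c,\,-X^2]}\\
\iota&Yy_2&Y/y_2&c&{[Yy_1,\,-X^2]}\\
\tau&Y/y_2&Y/y_1&0&{[Yy_1,\,Yy_2,\,c,\,-X^2]}
\end{array}
\]
The invariant factor $[Yy_1^{\pm1},Yy_2^{\pm1}]$ now moves outside, leaving $\D[c,-X^2]$. With $d=X^2y_1/y_2$ and $d'=X^2y_2/y_1$, we have
\[
\D[c,-X^2]=\D[c,d,-X^2]=\D[c,d,d']=\D[c,d,d',X^2/(y_1y_2)].
\]
The first and last steps are exchanges for $\iota$ with $b=0$, taking $a=c$ and $a=d'$ respectively. In the middle step the two brackets differ by $(d'+X^2)[c,d,d',-X^2]$. The reflection $\tau$ multiplies this by $y_1/y_2$, so Lemma \ref{lem:exchange}(i) applies. The final bracket is the invariant product $[X^2y_1^{\pm1}y_2^{\pm1}]$, and the lemma follows.
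\end{proof}

\end{document}
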